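# Involutions that become hyperbolic over the function field of a conic, in every degree and characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be a quaternion division algebra over an arbitrary field $F$, and let $F_Q$ be the function field of its conic. We prove that an anisotropic symplectic involution, unitary involution or quadratic pair becomes hyperbolic over $F_Q$ if and only if it is the anisotropic part of one that has $(Q,\bar{\ })$ as a tensor factor. There is no restriction on the degree or the index. We bound, in terms of the index alone, the factor by which the degree has to be increased. As an application, we extend the degree 4 classification of Quéguiner-Mathieu–Tignol and Dolphin–Quéguiner-Mathieu to algebras of small index and arbitrary degree.

## 1. Introduction

Throughout, $F$ is a field of any characteristic and $Q$ is a quaternion division $F$-algebra with canonical involution $\bar{\ }$. We write $C$ for its Severi–Brauer conic and put $F_Q=F(C)$. An *algebra with involution* $\mathbf A$ means one of the following.

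- **(S)** A central simple $F$-algebra $A$ with a symplectic involution $\sigma$.
- **(O)** A central simple $F$-algebra $A$ with a quadratic pair $(\sigma,f)$. In characteristic not 2 this is the same as an orthogonal involution.
- **(U)** A central simple algebra $A$ over a separable quadratic field extension $Z/F$, with an $F$-linear unitary involution $\sigma$.

In types (S) and (O) we put $Z=F$. As in [DQ], $\mathbf A$ *contains* $(Q,\bar{\ })$ if $(A,\sigma)\simeq(Q,\bar{\ })\otimes_F(B,\tau)$ for some $(B,\tau)$. In type (O) and characteristic 2, we also require that $\tau$ be symplectic and that $f$ be the canonical semi-trace, the one vanishing on $\operatorname{Sym}(Q,\bar{\ })\otimes\operatorname{Sym}(B,\tau)$.

If $\mathbf A$ contains $(Q,\bar{\ })$, it becomes hyperbolic over $F_Q$. The problem is to describe all $\mathbf A$ that become hyperbolic over $F_Q$. It suffices to treat anisotropic $\mathbf A$.

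### Previous results

The following was proved for types (S) and (O) by Quéguiner-Mathieu and Tignol [QT1] in characteristic not 2, and by Dolphin and Quéguiner-Mathieu [DQ] in characteristic 2. Suppose that $\mathbf A$ is anisotropic and becomes hyperbolic over $F_Q$.

- If $A_{F_Q}$ is split, then $\mathbf A$ contains $(Q,\bar{\ })$. This rests on the subform theorem and on [De], [PSS], [BD].
- If $\deg A=4$ and the type is (O), then $\mathbf A$ contains $(Q,\bar{\ })$.
- If $\deg A=4$ and the type is (S), then either $\mathbf A$ contains $(Q,\bar{\ })$, or $\mathbf A\simeq \operatorname{Ad}_{\langle\langle\lambda\rangle\rangle}\otimes(H,\bar{\ })$. Here $H$ is a quaternion algebra such that $Q\otimes H$ is division and the norm forms satisfy $\langle\langle\lambda\rangle\rangle\otimes n_Q\simeq\langle\langle\lambda\rangle\rangle\otimes n_H$. This is the main theorem of [DQ] (Theorem 3.4).

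In characteristic not 2, [QT1] also studies orthogonal involutions of degree 8 by triality. If such an involution is not totally decomposable and becomes hyperbolic over $F_Q$, its anisotropic part contains $(Q,\bar{\ })$. On the other hand, there is a totally decomposable division algebra of degree 8 that becomes hyperbolic over $F_Q$ and does not contain $(Q,\bar{\ })$.

Chapman and Quéguiner-Mathieu [CQ] later showed that the exceptional degree 4 case occurs in characteristic 2. Merkurjev and Tignol [MT] proved that $F_Q/F$ is excellent for hermitian and generalized quadratic forms, which does not determine the forms that become hyperbolic. The exact sequences of Xie [X] and of [QT2] concern forms over $F$ and over $Q$ itself. I know of no earlier description for general $A$, even for symplectic involutions of degree 8.

### New results

**Theorem 1.** *Let $\mathbf A$ be anisotropic, of any type, degree and index. Then $\mathbf A$ becomes hyperbolic over $F_Q$ if and only if it is the anisotropic part of an algebra with involution $\mathbf A'$ that contains $(Q,\bar{\ })$.*

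In particular, the Witt kernel of $F_Q/F$ over any of the underlying division algebras is generated by forms of dimension at most 4 (Corollary 4.3).

For $\mathbf A$ satisfying the conditions of Theorem 1, put
$$\ell(\mathbf A)=\min_{\mathbf A'}\frac{\deg A'}{\deg A}\ \ge 1 .$$
Thus $\ell(\mathbf A)=1$ exactly when $\mathbf A$ contains $(Q,\bar{\ })$. Let $\iota_m=\operatorname{ind}(A\otimes_F Q^{\otimes m})$, which depends only on the parity of $m$. Put
$$\nu(r)=\tfrac{r(r+1)}2\ \text{ in type (S)},\qquad \nu(r)=\tfrac{r(r-1)}2\ \text{ in type (O)},\qquad \nu(r)=r^2\ \text{ in type (U)}.$$

**Theorem 2.** *Let $\mathbf A$ be anisotropic and hyperbolic over $F_Q$. If $n\ge0$ is an integer with $\nu(\iota_{n+1})\le 2n$, then $\ell(\mathbf A)\le n$. In particular, whatever the degree of $A$,*
$$\ell(\mathbf A)\le\left\lceil \tfrac12\,\nu(\min(\iota_0,\iota_1))\right\rceil+1 .$$
*We also have $\ell(\mathbf A)\le\lceil \frac12\nu(\frac12\deg A)\rceil$.*

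**Theorem 3.** *Let $\mathbf A$ be anisotropic, of any degree. Assume one of the following:*

1. *the type is (S) and $\operatorname{ind}(A\otimes Q)\le2$;*
2. *the type is (O) and $\operatorname{ind}A\le 2$;*
3. *the type is (U), and $A$ or $A\otimes_FQ$ is split.*

*Then $\mathbf A$ becomes hyperbolic over $F_Q$ if and only if it contains $(Q,\bar{\ })$.*

**Theorem 4.** *Let $\mathbf A$ be anisotropic of type (S) and of any degree, with $\min(\iota_0,\iota_1)\le2$. Then $\mathbf A$ becomes hyperbolic over $F_Q$ if and only if one of the following holds.*

*(a) $\mathbf A$ contains $(Q,\bar{\ })$.*

*(b) $\mathbf A$ is the anisotropic part of $\operatorname{Ad}_b\otimes(H,\bar{\ })$. Here $H$ is a quaternion algebra with $Q\otimes H$ division, and $b$ is a nondegenerate symmetric bilinear form with $b\otimes n_Q\simeq b\otimes n_H$ and $\dim b\le\deg A$.*

*If $\deg A\le8$, one can take $\mathbf A\simeq\operatorname{Ad}_b\otimes(H,\bar{\ })$ in (b).*

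By [SV], $\min(\iota_0,\iota_1)=\operatorname{ind}A_{F_Q}$, and this divides $\frac12\deg A$ when $\mathbf A_{F_Q}$ is hyperbolic. So Theorem 4 covers all symplectic involutions whose degree is not divisible by 8. Its degree 4 case is the main theorem of [DQ], which is not used in the proof. Section 7 shows that the index bounds in Theorem 3(1) and (2) are best possible. It also shows that the last bound of Theorem 2 is attained in degrees 4 and 8.

### Method

A Lagrangian over $F_Q$ extends to a vector bundle $L$ on $C$. We construct $\mathbf A'$ from a cohomology group of $L$, and we show that $\ell(\mathbf A)$ is the least value of $-\deg L/\operatorname{rk}L$. We then bound this value by replacing $L$ with a Lagrangian of larger degree whenever possible.

The use of vector bundles on conics for such questions goes back to Arason and Parimala; see [MT]. The bundle $\mathcal T$ below and its pairing are those of [QT2]. The form $\beta$ in Section 4 is a version of the classical Hankel form. Section 5 is in the spirit of Cassels' theorem on small zeros.

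## 2. Forms

### 2.1 Spaces

Let $D$ be a central division $Z$-algebra with an involution $\theta$ whose fixed field in $Z$ is $F$. Let $\varepsilon=\pm1$, and let $\Lambda$ be one of the $F$-subspaces
$$\Lambda_{\min}=\{d-\varepsilon\theta(d):d\in D\},\qquad \Lambda_{\max}=\{d\in D: d+\varepsilon\theta(d)=0\}.$$
They coincide in characteristic not 2. We write $\equiv$ for congruence modulo $\Lambda$ or a scalar extension of $\Lambda$.

Modules over $D$ are right modules, and sesquilinear forms are linear in the second variable. For such a form $\kappa$, put $\kappa^*(x,y)=\theta(\kappa(y,x))$.

A *space* is a finite-dimensional $D$-module $V$ with a pair $(h,q)$ of the form
$$h=\kappa+\varepsilon\kappa^*,\qquad q(x)=\kappa(x,x)\bmod\Lambda,$$
where $\kappa$ is sesquilinear and $h$ is nonsingular. We have
$$d\equiv\varepsilon\theta(d),\qquad q(x+y)\equiv q(x)+q(y)+h(x,y),\qquad h(x,x)\equiv2q(x).\tag{1}$$
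The same definitions apply to finitely generated projective modules over $D\otimes_FR$, for any commutative $F$-algebra $R$.

Call a sesquilinear form $\gamma$ *null* if $\gamma+\varepsilon\gamma^*=0$ and $\gamma(x,x)\equiv0$ for all $x$. The pair $(h,q)$ determines $\kappa$ up to a null form. For $\Lambda_{\max}$, the null forms are the kernel of $\gamma\mapsto\gamma+\varepsilon\gamma^*$. For $\Lambda_{\min}$, they are the image of $\gamma\mapsto\gamma-\varepsilon\gamma^*$: extend by zero to a free module and use a triangular matrix. In particular, null forms stay null under scalar extension.

A submodule is *totally isotropic* if $h$ and $q$ vanish on it. It is a *Lagrangian* if it also equals its orthogonal. We use Witt decomposition and Witt cancellation over simple algebras freely [K, Ch. I]. In particular, a space with a Lagrangian is hyperbolic. If $K\subset V$ is totally isotropic, then $V$ is the orthogonal sum of $K^\perp/K$ and a hyperbolic space.

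Every $\mathbf A$ is adjoint to a space, as follows. Write $A=\operatorname{End}_D(V)$, with $\sigma$ adjoint to an $\varepsilon$-hermitian form $h$ [KMRT, (4.2)]. Choose $p\in A$ with $p+\sigma(p)=1$, and put $\kappa(x,y)=h(x,py)$.

- In types (S) and (U), take $\Lambda=\Lambda_{\max}$. Then $q$ carries no information beyond $h$.
- In type (O), take $\Lambda=\Lambda_{\min}$, and choose $p$ so that $f(s)=\operatorname{Trd}_A(ps)$ for all symmetric $s$. Such a $p$ exists and is unique modulo $\operatorname{Alt}(A,\sigma)$ [KMRT, (5.7)].

Isotropy and hyperbolicity of $\mathbf A$ agree with those of $V$; see [KMRT, §6] and [ET]. If $V$ is anisotropic, the algebras with anisotropic part $\mathbf A$ are those adjoint to $V\perp V_0$ with $V_0$ hyperbolic.

### 2.2 $Q$-spaces

A *$Q$-space* is a space $V$ with a unital $F$-algebra homomorphism $Q\to\operatorname{End}_D(V)$ such that, for $z\in Q$ and $x,y\in V$,
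$$h(zx,y)=h(x,\bar zy),\tag{Q1}$$
$$h(x,zx)\equiv\operatorname{Trd}(z)\,q(x).\tag{Q2}$$
Given (Q1), condition (Q2) says that the forms $h(x,zy)-\operatorname{Trd}(z)\kappa(x,y)$ are null. These forms depend linearly on $z$, so both conditions persist under scalar extension.

Fix $u\in Q$ with $\operatorname{Trd}(u)=1$. In a $Q$-space,
$$q(zx)\equiv h(x,\bar zuzx)\equiv \operatorname{Nrd}(z)\,q(x).\tag{2}$$

**Lemma 2.1.** *$\mathbf A$ contains $(Q,\bar{\ })$ if and only if $V$ admits the structure of a $Q$-space.*

*Proof.* By the double centralizer theorem, an action satisfying (Q1) is the same as a decomposition $(A,\sigma)=(Q,\bar{\ })\otimes(B,\tau)$. If $\Lambda=\Lambda_{\max}$, then (Q1) implies (Q2). Indeed, $d=h(x,zx)-\operatorname{Trd}(z)\kappa(x,x)$ satisfies
$$d+\varepsilon\theta(d)=h(x,(z+\bar z)x)-\operatorname{Trd}(z)h(x,x)=0 .$$

It remains to treat type (O) in characteristic 2. There (Q2) means that $z-\operatorname{Trd}_Q(z)p\in\operatorname{Alt}(A,\sigma)$ for all $z$. Since $\operatorname{Alt}$ is the orthogonal of $\operatorname{Sym}$ for the trace form [KMRT, (2.3)], this is equivalent to
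$$\operatorname{Trd}_A(zs)=\operatorname{Trd}_Q(z)f(s)\qquad(z\in Q,\ s\in\operatorname{Sym}(A,\sigma)).\tag{3}$$

Assume (3), and take $s=y\otimes c$ with $y$ and $c$ symmetric. Then $\operatorname{Trd}_Q(zy)\operatorname{Trd}_B(c)=\operatorname{Trd}_Q(z)f(y\otimes c)$. If $y\notin F$, the linear forms $z\mapsto\operatorname{Trd}_Q(zy)$ and $\operatorname{Trd}_Q$ are independent, so $\operatorname{Trd}_B(c)=0$. Hence $\tau$ is symplectic [KMRT, (2.6)]. Taking $z=u$ then gives $f(y\otimes c)=0$ for all symmetric $y,c$, so $f$ is canonical.

Conversely, let $\tau$ be symplectic and $f$ canonical. If $\operatorname{Trd}_Q(z)=1$, then $s\mapsto\operatorname{Trd}_A(zs)$ is a semi-trace vanishing on $\operatorname{Sym}\otimes\operatorname{Sym}$, so it equals $f$ [KMRT, (5.20)]. Such elements $z$ span $Q$, and (3) follows. ∎

**Lemma 2.2.** *Every $Q$-space is the orthogonal sum of a hyperbolic space and of $Q$-spaces of $D$-dimension at most 4.*

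*Proof.* If $q=0$, the space is hyperbolic. Otherwise pick $x$ with $q(x)\ne0$. By (Q2), $h(x,ux)\neq0$. So $h$ is nonzero on the $(Q,D)$-bimodule generated by $x$, which has $D$-dimension at most 4. The radical of $h$ on this bimodule is a sub-bimodule. It has a bimodule complement, because $Q\otimes_FD^{\mathrm{op}}$ is simple. This complement is a nonzero $Q$-space. Split it off and use induction. ∎

## 3. Bundles on the conic

A subscript $s$ denotes extension to a separable closure $F_s$, and $\mathcal O=\mathcal O_C$. By Grothendieck's theorem, a vector bundle $E$ on $C$ becomes a sum of line bundles $\mathcal O(n_j)$ on $C_s\simeq\mathbb P^1$. Its degree is $\sum n_j$, and its slope is $\mu(E)=\deg E/\operatorname{rk}E$.

Call $E$ *pure of slope $n$* if all $n_j=n$. A morphism between pure bundles of the same slope is a constant matrix over $F_s$. Its kernel and image are therefore pure of that slope.

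A *$D$-bundle* is a vector bundle with an $F$-linear right action of $D$. It is locally projective over $D\otimes\mathcal O$, since $D$ is a separable $F$-algebra. Its *reduced rank* is $\operatorname{rk}E/([Z:F]\deg D)$. Subbundles of $D$-bundles are understood to be $D$-stable, with locally free quotient. We use two facts.

**(B1)** The sum of the summands of $E_s$ of degree $\ge j$ is canonical, so it descends to a subbundle $E_{\ge j}$. Hence a nonzero $D$-bundle has a nonzero quotient $D$-bundle that is pure of slope $\min n_j$. We call it the *lowest quotient*.

**(B2)** Let $E,E'$ be nonzero $D$-bundles, pure of slopes $n,n'$. Then $\mathcal Hom_D(E,E')$ is nonzero and pure of slope $n'-n$. It is nonzero because $D\otimes F_Q$ is simple. It is pure because it is the kernel of the map from $\mathcal Hom_{\mathcal O}(E,E')$ to a sum of copies of itself given by commutators with an $F$-basis of $D$.

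A *space over $C$* is a $D$-bundle with a pair $(h,q)$ that is locally as in §2.1. If $L_0$ is a totally isotropic subbundle, then $L_0^\perp/L_0$ is again a space over $C$. The saturation of a totally isotropic $D$-subsheaf is a totally isotropic subbundle of at least the same degree. Intersecting a Lagrangian of the generic fibre with $V\otimes\mathcal O$ gives:

> $V_{F_Q}$ is hyperbolic if and only if $V\otimes\mathcal O$ has a Lagrangian subbundle.

### The tautological bundle

View $C$ as the variety of 2-dimensional left ideals of $Q$. Let $\mathcal T\subset Q\otimes\mathcal O$ be the tautological bundle, on which $Q$ acts from the left. Let $\omega$ be the kernel of $\operatorname{Trd}\colon\mathcal T\to\mathcal O$.

Identify $Q_s=M_2(F_s)$, and cover $C_s$ by $C_0=\operatorname{Spec}F_s[t]$ and $C_\infty=\operatorname{Spec}F_s[t^{-1}]$. The sections of $\mathcal T_s$ are the matrices
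$$[x,x']=\binom{x}{x'}\begin{pmatrix}t&-1\end{pmatrix},$$
with $x,x'\in F_s[t]$ on $C_0$ and $x,x'\in t^{-1}F_s[t^{-1}]$ on $C_\infty$. Thus $\mathcal T$ is pure of slope $-1$, and $H^0(\mathcal T)=H^1(\mathcal T)=0$.

Since $\operatorname{Trd}[x,x']=tx-x'$, there is an exact sequence
$$0\to\omega\to\mathcal T\to\mathcal O\to0.\tag{4}$$
The line bundle $\omega$ has degree $-2$, so it is isomorphic to the canonical bundle. On $C_0$ it is generated by $\lambda=[1,t]$. Matrix multiplication gives
$$\overline{[x,x']}\cdot[y,y']=(xy'-x'y)\,\lambda .\tag{5}$$
So $(\xi,\eta)\mapsto\bar\xi\eta$ is a perfect pairing $\mathcal T\times\mathcal T\to\omega$, defined over $F$.

We identify $H^1(\omega)$ with $H^0(\mathcal O)=F$ by the connecting map of (4). Our Čech convention for connecting maps is "lift on $C_\infty$ minus lift on $C_0$". The section $1$ has lifts $[t^{-1},0]$ and $[0,-1]$, whose difference is $t^{-1}\lambda$. So the identification sends the class of $g(t)\lambda$ to the coefficient of $t^{-1}$ in $g$.

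## 4. Proof of Theorem 1

**Proposition 4.1.** *Let $V$ be an anisotropic space and $L\subset V\otimes\mathcal O$ a Lagrangian subbundle of degree $-d$. Then $W=H^1(C,L\otimes\mathcal T)$ is a $Q$-space with $\dim_FW=2d$ and with anisotropic part $V$.*

*Proof.* Put $r=\operatorname{rk}L=\frac12\dim_FV$ and $M=(V\otimes\mathcal O)/L$. Let $\operatorname{tr}=\operatorname{Tr}_{Z/F}\circ\operatorname{Trd}_D$. The $F$-bilinear form $\operatorname{tr}\circ h$ is nonsingular and identifies $M$ with the dual bundle of $L$.

A global section of $L$ is a vector of $V$ on which $q$ vanishes, so $H^0(L)=0$. The bundles $L\otimes\mathcal T$ and $L\otimes\omega$ embed in $V\otimes\mathcal T$, so they have no nonzero sections either. Put $U=H^1(L\otimes\omega)$. Riemann–Roch gives
$$\dim_FW=2d,\qquad\dim_FU=d+r.$$

*Step 1: a form on $W$.* Since $V\otimes\mathcal T$ has no cohomology, the connecting map $\partial\colon H^0(M\otimes\mathcal T)\to W$ is an isomorphism of $(Q,D)$-bimodules. Consider the pairing
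$$(M\otimes\mathcal T)\times(L\otimes\mathcal T)\to D\otimes\omega,\qquad(m\otimes\xi,\ l\otimes\eta)\mapsto h(m,l)\otimes\bar\xi\eta .$$
Use it to define
$$h_W(w,w')=\partial^{-1}(w)\cup w'\ \in H^1(D\otimes\omega)=D.$$
This form is sesquilinear. It is nonsingular, because $\operatorname{tr}\circ h_W$ is a Serre duality pairing. It satisfies (Q1), because $\overline{z\xi}\,\eta=\bar\xi\,(\bar z\eta)$.

*Step 2: a formula.* The remaining identities can be checked over $F_s$. Let $\mathbb L\subset V_s[t,t^{-1}]$ be the module of sections of $L_s$ on $C_0\cap C_\infty$. For $x=\sum x_it^i$ and $y=\sum y_it^i$ in $\mathbb L$, put
$$\beta(x,y)=\sum_{i<0}h(x_i,y_{-1-i}).$$

Every class in $W_s$ is represented by a cocycle $[x,x']$ with $x,x'\in\mathbb L$. Write $x=x_-+x_+$, where $x_-$ collects the negative powers of $t$. Then $\partial^{-1}[x,x']$ is the section of $(M\otimes\mathcal T)_s$ given by $[x_-,x'_-]$ on $C_\infty$ and by $-[x_+,x'_+]$ on $C_0$. By (5),
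$$h_W([x,x'],[y,y'])=\beta(x,y')-\beta(x',y).\tag{6}$$

Since $L$ is totally isotropic, $h(x,y)=0$ and
$$0\equiv q(x)\equiv\sum_iq(x_i)t^{2i}+\sum_{i<j}h(x_i,x_j)t^{i+j}.$$
Take the coefficient of $t^{-1}$ in $h(x,y)$, and the coefficients of $t^{-1}$ and $t^{-2}$ in $q(x)$. This gives
$$\beta+\varepsilon\beta^*=0,\qquad\beta(x,x)\equiv0,\qquad\sum_{i\le-2}h(x_i,x_{-2-i})\equiv-q(x_{-1}).\tag{7}$$

*Step 3: $W$ is a $Q$-space.* By (6) and the first identity in (7), $h_W$ is $\varepsilon$-hermitian. Put $\kappa_W(w,w')=h_W(w,uw')$. By (Q1) and $u+\bar u=1$, we have $\kappa_W+\varepsilon\kappa_W^*=h_W$. So $\kappa_W$ defines a space $(W,h_W,q_W)$ over $F$.

Let $w=[x,x']$ and $z=(z_{ij})\in M_2(F_s)$. By (7) and (1), $-\beta(x',x)=\varepsilon\theta(\beta(x,x'))\equiv\beta(x,x')$. Hence
$$h_W(w,zw)=\beta(x,z_{21}x+z_{22}x')-\beta(x',z_{11}x+z_{12}x')\equiv(z_{11}+z_{22})\,\beta(x,x').$$
Taking $z=u$ gives
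$$q_W([x,x'])\equiv\beta(x,x').\tag{8}$$
The same computation for general $z$ is then (Q2).

*Step 4: the anisotropic part.* Tensor (4) with $L$. Since $H^0(L)=0$, the map $U\to W$ is injective, and we view $U$ as a $D$-subspace of $W$. The inclusion of $L$ in $V\otimes\mathcal O$ induces a $D$-linear map
$$\pi\colon U\to H^1(V\otimes\omega)=V.$$
It is surjective, because $H^1(M\otimes\omega)$ is dual to $H^0(L)=0$.

Over $F_s$, the elements of $U$ are the classes of $[x,tx]$ with $x\in\mathbb L$, and $\pi[x,tx]=x_{-1}$. By (6),
$$h_W([x,tx],[y,ty])=\sum_{i\le-1}h(x_i,y_{-2-i})-\sum_{i\le-2}h(x_i,y_{-2-i})=h(x_{-1},y_{-1}).$$
By (8), (7) and (1),
$$q_W([x,tx])\equiv h(x_{-1},x_{-1})+\sum_{i\le-2}h(x_i,x_{-2-i})\equiv2q(x_{-1})-q(x_{-1})=q(x_{-1}).$$

So $\pi$ preserves both forms. Its kernel $K$ is therefore totally isotropic, and $U\subset K^\perp$. Since $\dim_FK=d-r$, we have $\dim_FK^\perp=d+r=\dim_FU$. Hence $K^\perp=U$ and $K^\perp/K\simeq V$. ∎

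**Proposition 4.2.** *Let $W$ be a $Q$-space with $\dim_FW=2d$ and anisotropic part $V$. Then $V\otimes\mathcal O$ has a Lagrangian subbundle of degree at least $-d$.*

*Proof.* Since $\omega\subset Q\otimes\mathcal O$, the action of $Q$ gives a map $W\otimes\omega\to W\otimes\mathcal O$. Let $L'$ be its image. Write $W_s=F_s^2\otimes X$ as an $M_2(F_s)$-module. Then $L'_s$ is the tensor product of $X$ with the tautological line bundle spanned by $\binom1t$. So $L'$ is a subbundle of rank $d$ and degree $-d$. As $\bar\lambda\lambda=0$, it is totally isotropic by (Q1) and (2). Hence it is a Lagrangian.

Choose a totally isotropic $K\subset W$ with $K^\perp/K\simeq V$. Put $L_1=L'\cap(K^\perp\otimes\mathcal O)$ and $L_2=L'\cap(K\otimes\mathcal O)$. At the generic point $L_1^\perp=L'+K_{F_Q}$, so
$$\operatorname{rk}L_1-\operatorname{rk}L_2=d-\dim_FK=\tfrac12\dim_FV.$$
Thus the saturation of $L_1/L_2$ in $V\otimes\mathcal O$ is a Lagrangian. The sheaves $L'/L_1$ and $L_2$ embed in trivial bundles, so their degrees are at most $0$. Hence $\deg(L_1/L_2)\ge\deg L'=-d$. ∎

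Theorem 1 follows from these two propositions and Lemma 2.1. Since $\deg A'/\deg A=\dim_FW/\dim_FV$, they also give the exact formula
$$\ell(\mathbf A)=\min\{-\mu(L): L\subset V\otimes\mathcal O\text{ a Lagrangian subbundle}\}.\tag{9}$$
Combining Theorem 1 with Lemma 2.2, we obtain:

**Corollary 4.3.** *In the Witt group of spaces over $(D,\theta,\varepsilon,\Lambda)$, the kernel of scalar extension to $F_Q$ consists of the classes of $Q$-spaces. It is generated by $Q$-spaces of $D$-dimension at most 4.*

## 5. Proof of Theorem 2

Let $\mathbf A$ be anisotropic, hyperbolic over $F_Q$, and adjoint to $V$. Subbundles of $V\otimes\mathcal O$ have degree at most $0$, so we can fix a Lagrangian $L$ of maximal degree. By (9), $\ell(\mathbf A)=-\mu(L)$.

**Lemma 5.1.** *Let $P=L/L_0$ be a nonzero quotient $D$-bundle of $L$, of reduced rank $r$ and pure of slope $-m$ with $m\ge1$. Then $2m-1\le\nu(r)$.*

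*Proof.* The space $E=L_0^\perp/L_0$ has $P$ as a Lagrangian. The quotient $M=E/P$ is dual to $P$, so it is pure of slope $m$. The rule $g\mapsto\gamma_g$, with $\gamma_g(x,y)=h(x,gy)$, identifies $\mathcal Hom_D(M,P)$ with the bundle of sesquilinear forms on $M$. By (B2), this bundle is pure of slope $-2m$.

Let $\mathcal J$ be its subsheaf of null forms. By §2.1, $\mathcal J$ is the kernel or the image of an endomorphism, so it is also pure of slope $-2m$. Its rank can be computed at a geometric generic point. There Morita equivalence identifies null forms with:

- symmetric bilinear forms in $r$ variables, in type (S);
- alternating bilinear forms in $r$ variables, in type (O);
- bilinear pairings between two $r$-dimensional vector spaces, in type (U).

So $\operatorname{rk}\mathcal J=\nu(r)$.

Let $e\colon M\to E$ be a local $D$-linear splitting of the projection. Replacing $e$ by $e+g$ changes the pull-back of $h$ by $\gamma_g+\varepsilon\gamma_g^*$, and the pull-back of $q$ by $x\mapsto\gamma_g(x,x)$. Choosing $\gamma_g(x,y)=-\kappa(ex,ey)$ shows that splittings with totally isotropic image exist locally. It also follows that they form a torsor under $\mathcal J$.

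Choose such splittings $e_a$ on an affine open cover of $C$. Let $c\in H^1(\mathcal J)$ be the class of the cocycle $(e_a-e_b)$. Consider the $F$-linear map
$$H^0(\omega^{1-m})\to H^1(\mathcal J\otimes\omega^{1-m}),\qquad\phi\mapsto\phi\cdot c .$$
Its source has dimension $2m-1$. The bundle $\mathcal J\otimes\omega^{1-m}$ is pure of slope $-2$, so its target has dimension $\nu(r)$.

Suppose that $2m-1>\nu(r)$. Then some $\phi\ne0$ kills $c$. The divisor $\Delta$ of $\phi$ has degree $2m-2$, and $c$ vanishes in $H^1(\mathcal J(\Delta))$. So $e_a-e_b=g_a-g_b$ for local sections $g_a$ of $\mathcal J(\Delta)$. The maps $e_a-g_a$ glue to a $D$-linear map
$$M(-\Delta)\to E.$$
At the generic point, this map is a splitting with totally isotropic image. The saturation $P'$ of its image is therefore a Lagrangian of $E$, and
$$\mu(P')\ge m-(2m-2)>-m=\mu(P).$$
The preimage of $P'$ in $L_0^\perp$ is a Lagrangian of $V\otimes\mathcal O$ of larger degree than $L$. This is a contradiction. ∎

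**Lemma 5.2.** *For every $m\ge1$ there is a $D$-bundle $P_m$ that is pure of slope $-m$ and has reduced rank $\iota_m$.*

*Proof.* For even $m$, take $D\otimes\omega^{m/2}$. For odd $m$, let $Y$ be a simple right $D\otimes_FQ$-module, and take $(Y\otimes_Q\mathcal T)\otimes\omega^{(m-1)/2}$. Its rank is $\frac12\dim_FY=[Z:F]\cdot\deg D\cdot\iota_1$. ∎

*Proof of Theorem 2.* Assume $\nu(\iota_{n+1})\le2n$. It suffices to show that every summand of $L_s$ has degree at least $-n$.

If not, the lowest quotient of $L$ has slope at most $-n-1$. By (B2), it admits a nonzero $D$-linear map to $P_{n+1}$. The image $I$ of this map has reduced rank at most $\iota_{n+1}$, and all summands of $I_s$ have degree at most $-n-1$. Lemma 5.1, applied to the lowest quotient of $I$, gives $2n+1\le\nu(\iota_{n+1})$. This contradiction proves the first assertion.

For the second, put $n_0=\lceil\frac12\nu(\min(\iota_0,\iota_1))\rceil$. One of the integers $n\in\{n_0,n_0+1\}$ satisfies $\iota_{n+1}=\min(\iota_0,\iota_1)$, and the first assertion applies to it.

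For the third, let $-m$ be the slope of the lowest quotient of $L$. This quotient has reduced rank at most $\frac12\deg A$. Lemma 5.1 gives $\ell(\mathbf A)\le m\le\lceil\frac12\nu(\frac12\deg A)\rceil$. ∎

Since $\ell\ge1$, the case $n=0$ says that certain anisotropic spaces do not exist. It recovers the following theorem of [De], [PSS] and [BD].

**Corollary 5.3.** *A space of type (O) over $D=Q$ that becomes hyperbolic over $F_Q$ is hyperbolic.*

## 6. Small index

### Proof of Theorem 3

Suppose that $\mathbf A_{F_Q}$ is hyperbolic. In case 2, and in case 3 with $A$ split, we have $\nu(\iota_0)\le1$. Theorem 2 with $n=1$ gives $\ell(\mathbf A)=1$.

Suppose next that the type is (S) and $A$ is Brauer equivalent to $Q$. Then $\sigma$ is adjoint to a hermitian form over $(Q,\bar{\ })$ with $h(x,x)\in F$ for all $x$. Diagonalizing this form gives $\mathbf A\simeq\operatorname{Ad}_b\otimes(Q,\bar{\ })$, as in [DQ, Prop. 3.1].

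In the remaining cases, $A$ is Brauer equivalent to $R=Q\otimes_FH$. Here $H$ is a quaternion division algebra in type (S), and $H=Z$ in type (U). Give $R$ the involution $\theta=\bar{\ }\otimes\bar{\ }$, where $\bar{\ }$ on $Z$ is the nontrivial $F$-automorphism. Write $A=\operatorname{End}_R(X)$, with $\sigma$ adjoint to a nonsingular skew-hermitian form $h$. As in §2.1, $h=\kappa-\kappa^*$ for some sesquilinear $\kappa$.

Define $S\colon R\to Q$ by $S(z\otimes y)=z(y+\bar y)$. This is a map of $Q$-bimodules commuting with the involutions, and its kernel contains no nonzero right ideal. So $S\circ\kappa$ makes $X$ a space $X_Q$ of type (O) over $(Q,\bar{\ })$, with $\varepsilon=-1$ and $\Lambda_{\min}=F$.

The identity
$$z\otimes y-\bar z\otimes\bar y=S(z\otimes y)\otimes1-1\otimes\operatorname{Trd}(z)\bar y$$
shows that $h(x,x)-S(\kappa(x,x))\otimes1\in1\otimes H$. Hence
$$h(x,x)\in1\otimes H\iff S(\kappa(x,x))\in F.\tag{10}$$
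The same equivalence holds over $F_Q$. So a Lagrangian for $h_{F_Q}$ is also a Lagrangian of $(X_Q)_{F_Q}$. By Corollary 5.3, $X_Q$ is hyperbolic.

By (10), there is therefore $x\ne0$ in $X$ with $h(x,x)=1\otimes y$ for some $y\in H$. As $h$ is anisotropic, $y$ is nonzero, hence invertible. So $xR$ is free of rank one and $h$ is nonsingular on it. The rule $z\cdot(xr)=x(z\otimes1)r$ defines an action of $Q$ on $xR$. It satisfies (Q1), because $Q$ commutes with $1\otimes y$.

In particular, $xR$ becomes hyperbolic over $F_Q$. By Witt cancellation, so does its orthogonal complement. By induction, $X$ carries an action of $Q$ satisfying (Q1). In types (S) and (U), this means that $\mathbf A$ contains $(Q,\bar{\ })$. ∎

### Proof of Theorem 4

By Theorem 3, we may assume that $\iota_1>2$. Then $A$ is Brauer equivalent to a quaternion algebra $H$ with $Q\otimes H$ division. We use spaces over $(H,\bar{\ },1,\Lambda_{\max})$.

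The *trace form* of such a space is the nonsingular quadratic form $x\mapsto h(x,x)\in F$. By Jacobson's theorem it determines the space, and it detects isotropy and hyperbolicity. In any characteristic, this follows by splitting off a common value and using Witt cancellation. The space with adjoint algebra $\operatorname{Ad}_b\otimes(H,\bar{\ })$ obtained by extending $b$ to $H$ has trace form $b\otimes n_H$. So (b) implies that $\mathbf A_{F_Q}$ is hyperbolic, and so does (a).

For the converse we use the subform theorem [EKM, (22.5), (23.6)] in the following form. An anisotropic nonsingular quadratic form that becomes hyperbolic over $F_Q$ is a multiple of $n_Q$, and it contains $c\,n_Q$ for each of its nonzero values $c$. The same holds with $H$ in place of $Q$.

**Lemma 6.1.** *If $\mathbf A_{F_Q}$ is hyperbolic, then $\ell(\mathbf A)\le2$.*

*Proof.* Let $L_0\subset V\otimes\mathcal O$ have maximal rank among the totally isotropic subbundles with $\deg L_0\ge-2\operatorname{rk}L_0$. By (9), it suffices to show that $E=L_0^\perp/L_0$ is zero. Suppose not. We construct a nonzero totally isotropic $H$-subsheaf of $E$ of slope at least $-2$. The preimage of its saturation contradicts the choice of $L_0$.

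If $E_{\ge1}\neq0$, take $E_{\ge1}$. It is totally isotropic, because every map $E_{\ge1}\otimes E_{\ge1}\to H\otimes\mathcal O$ is zero.

Otherwise $E$ is pure of slope $0$, since it is self-dual. Then $E=V_0\otimes\mathcal O$ with $V_0=H^0(E)$, and $h$ is extended from $V_0$. The trace form $\varphi$ of $V_0$ becomes hyperbolic over $F_Q$. If $\varphi(x)=0$ for some $x\neq0$, take $xH\otimes\mathcal O$.

If $\varphi$ is anisotropic, it contains some $c\,n_Q$. This gives an embedding $\omega\subset Q\otimes\mathcal O\to E$ on whose image $\varphi$ vanishes. The $H$-subsheaf generated by this image is totally isotropic. It is a quotient of $\omega\otimes H$, so its slope is at least $-2$. ∎

The next lemma extends the common slot lemma used in [QT1] and [DQ].

**Lemma 6.2.** *Let $\varphi$ be an anisotropic quadratic form of dimension $4m\le16$ that is a multiple of both $n_Q$ and $n_H$. Then $\varphi\simeq b\otimes n_Q\simeq b\otimes n_H$ for a single diagonal bilinear form $b$.*

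*Proof.* Since $Q\not\simeq H$, comparing Clifford invariants shows that $m$ is even. Suppose that for some $k<m$ we have found $b_k=\langle c_1,\dots,c_k\rangle$ with
$$\varphi\simeq (b_k\otimes n_Q)\perp\psi\simeq (b_k\otimes n_H)\perp\psi'.$$
The anisotropic forms $\psi$ and $\psi'$ become hyperbolic over $F_Q$ and $F_H$ respectively. By the subform theorem, any common nonzero value of $\psi$ and $\psi'$ can serve as $c_{k+1}$. So it suffices to show that $\rho=\psi\perp-\psi'$ is isotropic.

Let $\alpha$ be the 6-dimensional Albert form Witt equivalent to $n_Q\perp-n_H$. Then $\rho$ has dimension $8(m-k)$ and is Witt equivalent to $-b_k\otimes\alpha$. So $\rho$ is isotropic if $8(m-k)>6k$.

The only other case is $m=4$, $k=3$. Choose $\delta\in F^\times$ such that $b_3-\langle\delta\rangle\in I^2F$. The 14-dimensional form $\rho\perp\delta\alpha$ lies in $I^2F\cdot I_q^2F\subset I_q^4F$. It is hyperbolic by the Arason–Pfister Hauptsatz [EKM, (23.7)]. So the 8-dimensional form $\rho$ is Witt equivalent to a 6-dimensional form, and is isotropic. ∎

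Now let $\mathbf A_{F_Q}$ be hyperbolic. If $\deg A\le8$, Lemma 6.2 applies to the trace form of $V$. It gives $\mathbf A\simeq\operatorname{Ad}_b\otimes(H,\bar{\ })$ with $b$ as in (b).

In general, Lemma 6.1 shows that $V$ is the anisotropic part of a $Q$-space of $H$-dimension at most $2\dim_HV=\deg A$. Decompose this $Q$-space by Lemma 2.2. Apply Lemma 6.2 to the trace form of the anisotropic part of each summand. The orthogonal sum $b$ of the resulting bilinear forms satisfies (b). ∎

## 7. Sharpness

**Type (S), degree 4.** Anisotropic algebras of degree 4 as in Theorem 4(b) exist over suitable fields of characteristic not 2 ([HV], [QT1, §4]) and of characteristic 2 [CQ]. They have $\iota_1=4$. If $A'$ is Brauer equivalent to $A$ and contains $Q$, then the centralizer of $Q$ in $A'$ has index 4, so $\deg A'\ge8$. Hence $\ell=2=\lceil\frac12\nu(2)\rceil$. Thus the bound in Theorem 3(1) is best possible, and the words "anisotropic part" cannot be removed from Theorem 1.

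**Type (O), index 4.** Take such a degree 4 example $\mathbf A_1$ in characteristic not 2. Let $\mathbf A=\mathbf A_1\otimes((x,y),\bar{\ })$ over the rational function field $F(x,y)$. Its algebra is the ring of central quotients of the polynomial ring $A_1[i,j]$ with $ji=-ij$. Comparing leading terms shows that $\mathbf A$ is anisotropic, with $\iota_0=4$ and $\iota_1=8$. It becomes hyperbolic over the function field of the conic, because $\mathbf A_1$ does. It cannot contain $Q$, since $\deg A=8<2\iota_1$. So the bound in Theorem 3(2) is best possible.

**Type (O), degree 8.** The division algebra of [QT1, §5] is adjoint to a 1-dimensional space, so its $\ell$ is an odd integer. It does not contain $(Q,\bar{\ })$, so $\ell\ge3$. Theorem 2 gives $\ell\le\lceil\frac12\nu(4)\rceil=3$. Hence $\ell=3$: this algebra is the anisotropic part of $(Q,\bar{\ })\otimes(B,\tau)$ with $\deg B=12$, and no smaller degree of $B$ is possible.

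I do not know whether the bounds of Theorem 2 are optimal for large index, or whether $\ell$ is unbounded as the index grows.
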